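# Regular black holes in the EFT of gravity that obey the dominant energy condition everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular black hole whose curvature stays below the cut-off can be described everywhere by the effective field theory (EFT) of gravity. Zhu, Koshelev, Liu and Tokareva computed the matter needed to support such objects in the presence of cubic and quartic Riemann terms. In every case they examined, it violates the null energy condition (NEC) inside the horizon. We show that this violation comes from the ansatz $g_{tt}g_{rr}=-1$ and can be removed. In the cubic theory, every regular black hole of that form violates the NEC, for any nonzero coupling. In any EFT with finitely many local operators, however, a small explicit deformation restores the null, weak or dominant energy condition that the profile obeys in general relativity. The only smallness requirement is on the ratio of curvature to cut-off, and it is uniform in the mass. We obtain a closed-form family that obeys the dominant energy condition everywhere, for all large masses and all signs of the couplings. We also obtain a family whose inner horizon has zero surface gravity.

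## I. Introduction

General Relativity (GR) predicts that curvature grows without bound inside a Schwarzschild black hole (BH). Treating GR as the first term of an EFT does not settle the fate of this singularity, because the derivative expansion fails before it is reached. A BH supported by matter is different. Its curvature can stay below the cut-off, and the question becomes whether that matter is acceptable.

In GR this question is well studied. The Bardeen and Hayward metrics [1,2] obey the weak energy condition (WEC), as do large families of other profiles [3]. Some regular BHs obey the dominant energy condition (DEC) [4–6]. They evade Penrose's theorem [7] because their inner horizon is a Cauchy horizon. Degenerate inner horizons were proposed as a remedy for mass inflation in [8], and examples obeying the DEC in GR were recently found in [9].

Less is known once higher derivatives are included. Regular solutions exist for specially chosen actions, such as reconstructed $f(R)$ models [10], infinite curvature towers [11] and non-polynomial theories [12]. The closest work to ours is that of Zhu, Koshelev, Liu and Tokareva [13], who inserted regular metrics with $g_{tt}g_{rr}=-1$ into the EFT with cubic and quartic Riemann terms. They found parameters for which the density is positive everywhere, and they found that the NEC can hold outside the horizon for negative couplings. Inside the horizon the NEC failed in all their examples. They left metrics with two independent functions as an open problem.

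In the present paper we prove that the failure is a general feature of their ansatz (Theorem 1). We then show that a second metric function removes it in every EFT, for all profiles that obey the energy condition in GR and uniformly in the mass (Theorem 2). This gives regular BHs obeying the DEC at all radii (the Corollary and Theorem 3).

The mechanism is simple. The condition $g_{tt}g_{rr}=-1$ saturates the radial NEC in GR [14], so an arbitrarily small correction can violate it. A redshift factor provides a margin. Such factors were introduced into regular BHs for other reasons in [15,16]. Our main task is to make the margin exceed the EFT corrections at every radius, even when the event horizon is arbitrarily large compared with the core.

Section II fixes the theory and the ansatz. Section III bounds the EFT corrections. Section IV treats the energy conditions, and Section V concludes. The Appendix contains the estimates for the degenerate inner horizon.

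## II. The setup

We consider the four-dimensional action

$$
S=\frac{M_p^2}{2}\int d^4x\sqrt{-g}\,\Big(R+\sum_i\gamma_i\,\ell^{\,d_i-2}\,\mathcal O_i\Big)+S_{\rm matter}. \tag{1}
$$

Here $\ell$ is the inverse cut-off, the sum is finite, and the $\gamma_i$ are arbitrary real numbers. Each $\mathcal O_i$ is a full contraction of Riemann tensors and their covariant derivatives, of dimension $d_i\ge 2q+2$ with $q\ge1$. We keep operators containing the Ricci tensor, since removing them by a field redefinition changes the coupling to matter [17].

The field equations are

$$
G_{ab}+H_{ab}=T_{ab}, \tag{2}
$$

where $H_{ab}$ comes from the sum in (1) and $M_p^{-2}$ is absorbed into $T_{ab}$. Let $n\ge4$ be an upper bound on their differential order. As in [13], we prescribe the metric and read off the conserved stress tensor from (2). No expansion of (2) is made.

The model of [13] has $q=2$, $n=4$ and Lagrangian

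$$
R+\lambda\,R_{abcd}R^{ab}{}_{ef}R^{cdef}+\mu\,\mathcal K^2,\qquad \mathcal K=R_{abcd}R^{abcd}, \tag{3}
$$

with $\lambda=C_1/M_p^4$ and $\mu=C_2/M_p^6$ in their notation.

We write the static spherical metric in coordinates that cross the horizons:

$$
ds^2=-e^{2\nu}f\,dv^2+2e^{\nu}dv\,dr+r^2d\Omega^2,\qquad f=1-r^2Z(r). \tag{4}
$$

Where $f\ne0$, this is $-e^{2\nu}f\,dt^2+dr^2/f+r^2d\Omega^2$. The one-function ansatz is

$$
\nu=0,\qquad f=1-\frac{2GM}{r}A(x),\qquad x=\frac r\alpha, \tag{5}
$$

with $M,\alpha>0$. We call the profile $A$ *admissible* if:

- $A/x^3$ is smooth on $[0,\infty)$, and its Taylor series at $0$ has no odd power below $x^{n-1}$;
- $A\to1$ at infinity, and $x^jA^{(j)}$ is bounded for $j\le n$.

The Hayward profile $x^3/(1+x^3)$ used in [13] is admissible for $n=4$. The Bardeen profile $x^3(1+x^2)^{-3/2}$ and the exponential profiles of [13] are admissible for every $n$.

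By spherical symmetry and time reflection, each of $G$, $H$ and $T$ has the form

$$
\sigma\,dr^2-\rho\,g^{(2)}+p\,r^2d\Omega^2, \tag{6}
$$

where $g^{(2)}$ is the $(v,r)$ part of (4). This extends to $f=0$ by continuity. For the Einstein tensor,

$$
\sigma_G=\frac{2\nu'}r,\qquad \rho_G=\rho_0\equiv\frac{(r^3Z)'}{r^2},\qquad p_G=p_0+p_\nu, \tag{7}
$$

$$
p_0=-\rho_0-\frac r2\rho_0',\qquad p_\nu=f\Big(\nu''+\nu'^2+\frac{\nu'}r\Big)+\frac32f'\nu'. \tag{8}
$$

We use the standard energy conditions, for which DEC $\Rightarrow$ WEC $\Rightarrow$ NEC. Each is preserved under sums. We need three facts about tensors of the form (6).

1. The NEC requires $\sigma\ge0$, because $\partial_r$ is null.
2. If $\sigma=0$, the NEC is $\rho+p\ge0$, the WEC adds $\rho\ge0$, and the DEC is $\rho\ge|p|$. These inequalities do not involve the metric.
3. For either sign of $f$, the DEC follows from

$$
\sigma\ge0,\qquad \rho+p\ge0,\qquad \rho-p\ge0,\qquad 2\rho-f\sigma\ge0. \tag{9}
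$$

To see the third fact, note that for $f>0$ the density is $\rho$ and the pressures are $f\sigma-\rho$, $p$, $p$. For $f\le0$ the covector $dr$ is causal, so $\sigma\,dr^2$ is ordinary or null dust. The remainder of (6) obeys the DEC by the second fact.

## III. Bounds on curvature and on the EFT corrections

Let $h$ be the curvature scale of the core and set

$$
\eta=\ell^2h .
$$

For (5) we take $h=2GM/\alpha^3$, so that $\eta\lesssim1$ is the cut-off condition of [13]. We assume $h\alpha^2\ge1$, which for (5) means $\alpha\le2GM$.

In all estimates we use units with $h=1$, so $\alpha\ge1$. The large-mass limit at fixed curvature is $\alpha\to\infty$, and our bounds must be uniform in this limit.

Put $w=\sqrt{1+x^2}$, so that $w^2\le1+r^2$. Let $\Sigma$ be either of the weights

$$
\Sigma_1=\frac1{\alpha^2w^5},\qquad \Sigma_2=\Sigma_1+\frac1{(1+r^2)^2\,w}. \tag{10}
$$

The second is needed only for the degenerate inner horizon. With constants independent of $\alpha$, both satisfy

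$$
(1+r^2)\Sigma\le\frac2{w^3},\qquad \Sigma\le\frac2{w^5},\qquad |r^j\Sigma^{(j)}|\le C_j\,\frac{r^2}{1+r^2}\,\Sigma\quad(j\ge1). \tag{11}
$$

On $r\le1$, the weight $\Sigma$ is comparable to $\Sigma(0)$, and its derivatives with respect to $r^2$ are $O(\Sigma(0))$.

We choose the redshift function

$$
\nu(r)=-\frac\kappa2\int_r^\infty y\,\Sigma(y)\,dy,\qquad 0\le\kappa\le1, \tag{12}
$$

so that $\sigma_G=\kappa\Sigma$. For $\Sigma_1$ this is $\nu=-\kappa/(6w^3)$.

We say that $Z$ is *$\Sigma$-bounded with constant $c$* if it is smooth on $[0,\infty)$, has no odd Taylor term below $r^{n-1}$, and obeys

$$
|Z|\le\frac c{w^3},\qquad |Z^{(j)}|\le c\,(1+r)^{2-j}\,\Sigma\quad(1\le j\le n). \tag{13}
$$

For an admissible profile, $Z=k(x)$ with $k=A/x^3$ is $\Sigma_1$-bounded, and $c$ does not depend on $\alpha$. This follows from $|k^{(j)}|\le Cw^{-3-j}$, $|k'|\le Cx/w^5$ and $\alpha w\ge(1+r)/\sqrt2$.

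From now on, $C$ denotes constants that may depend on $c$, the $\gamma_i$ and the operators involved. They never depend on $r$, $\alpha$, $\kappa$ or $\eta$.

**Lemma 1.** *Let $Z$ be $\Sigma$-bounded, let $\nu$ be given by (12), and let $\eta\le1$. Then the metric is $C^n$ at the center. Every polynomial curvature scalar of dimension $d$ and differential order at most $n$ is bounded by $Ch^{d/2}$. Moreover,*

$$
|\sigma_H|\le C\eta^q\,\Sigma,\qquad |\rho_H+p_H|\le C\eta^q\,\Sigma\Big(1+\frac{r^2}{w^2}\Big),\qquad |\rho_H|\le\frac{C\eta^q}{w^5}. \tag{14}
$$

*Proof.* Since $\ell^{d_i-2}\le\eta^q$, it suffices to prove (14), without the factor $\eta^q$, for the variation $E_{ab}$ of one operator of dimension $d\ge4$. This tensor has three properties:

- It is polynomial in the inverse metric and in the derivatives of the metric of order at most $n$.
- It scales as $E_{ab}[L^2\hat g]=L^{2-d}E_{ab}[\hat g]$ for constant $L$.
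- On a space of constant curvature $Z_0$ it is a fixed multiple of $Z_0^{d/2}g_{ab}$. In particular $\sigma_E=\rho_E+p_E=0$ there.

We compare the metric near each point with such a space. Let $r_c=\min\{1,(2c)^{-1/2}\}$.

*The region $r\le r_c$.* Here $1/2\le f\le3/2$. With Cartesian coordinates $\mathbf y$ and a rescaled time,

$$
ds^2=-e^{2(\nu-\nu(0))}f\,dt^2+d\mathbf y^2+\frac Zf\,(\mathbf y\cdot d\mathbf y)^2 .
$$

By (13), $Z-Z(0)$ is an even polynomial with coefficients $O(\Sigma(0))$, plus a remainder whose $j$th derivative is $O(\Sigma(0)r^{n-1-j})$ for $j\le n$. Hence the functions $(Z-Z(0))y_ay_b$ are $C^n$, with norm $O(\Sigma(0))$. The same holds for $\nu-\nu(0)$.

The metric is therefore within $C\Sigma(0)$, in $C^n$, of the metric of constant curvature $Z(0)$. So $E_{ab}$ is a bounded multiple of $g_{ab}$ plus $O(\Sigma(0))$. This proves (14) in this region, and it shows that the curvature scalars are bounded there.

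*The region $r\ge r_c$.* Fix a radius $r_0\ge r_c$, and evaluate $w$ and $\Sigma$ at $r_0$. Define

$$
F=1+\frac{r_0^2}{w^3},\qquad L^{-2}=\frac F{r_0^2}\le\frac C{w^2}.
$$

Set $r=r_0\xi$ and $e^{\nu(r_0)}v=r_0\hat v/F$, and use stereographic coordinates $\mathbf y$ on the sphere. Then $g=L^2\hat g$, where

$$
\hat g=-e^{2\hat\nu}\frac fF\,d\hat v^2+2e^{\hat\nu}d\hat v\,d\xi+\frac{\xi^2\,d\mathbf y^2}{(1+|\mathbf y|^2/4F)^2},\qquad \hat\nu=\nu-\nu(r_0).
$$

Let $\hat g_0$ be the same expression with $\hat\nu=0$ and $Z\equiv Z(r_0)$. It has constant curvature $L^2Z(r_0)$, and $|L^2Z(r_0)|\le cL^2/w^3\le c$.

At the point $\xi=1$, $\mathbf y=0$, both metrics have determinant $-1$, and the derivatives of $\hat g_0$ are uniformly bounded. By (11)–(13), the derivatives of $\hat g-\hat g_0$ up to order $n$ are bounded there by

$$
C\Big(\frac{r_0^4\Sigma}F+r_0^2\Sigma\Big)\le CL^2r_0^2\Sigma\le\frac{CL^2}{w^3}\le C .
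$$

A polynomial is Lipschitz on bounded sets. The components of $E[\hat g]$ therefore obey

$$
|\hat E_{\xi\xi}|+|\hat\rho_E+\hat p_E|\le CL^2r_0^2\Sigma,\qquad |\hat\rho_E|\le CL^2/w^3 .
$$

Undoing the scaling gives

$$
|\sigma_E|\le CL^{4-d}\Sigma,\qquad |\rho_E+p_E|\le CL^{2-d}r_0^2\Sigma,\qquad |\rho_E|\le CL^{2-d}/w^3 .
$$

Since $d\ge4$ and $L^{-2}\le C/w^2$, this proves (14). The same scaling bounds a scalar of dimension $d$ by $CL^{-d}\le C$. We never divided by $f$ in this region, so the horizons are included. ∎

Thus small $\eta$ keeps the curvature invariants, including those with derivatives, below the cut-off for all masses at once.

## IV. Matter energy conditions

### A. One metric function

The following obstruction is exact and does not assume small couplings.

**Theorem 1.** *Consider the theory (3) with $(\lambda,\mu)\neq(0,0)$, and a metric (5) with an admissible profile. The matter violates the radial NEC at some radius in each of these cases:*

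*(a) $\mu=0$, with no further condition on the profile;*

*(b) $\lambda\mu\ge0$, and the profile obeys the NEC in GR.*

*Proof.* The sectional curvatures are $X=-f''/2$, $Y=-f'/(2r)$ and $Z$. They are related by

$$
Y=\frac1r\int_0^rX\,dy,\qquad Z=\langle X\rangle,\qquad \langle u\rangle\equiv\frac2{r^2}\int_0^r(r-y)\,u(y)\,dy .
$$

Note that $\langle1\rangle=1$ and $\langle y^2\rangle=r^2/6$. The cubic invariant equals $8(X^3+4Y^3+Z^3)$, and $\mathcal K=4(X^2+4Y^2+Z^2)$.

A variation of $f$ in (4) changes only $g_{vv}$. Hence $r^2\sigma$ is the variational derivative of $\int r^2\mathcal L\,dr$ with respect to $f$, where $\mathcal L$ is the Lagrangian (3). The Einstein term drops out at $\nu=0$, leaving

$$
2r^2\sigma=(r^2\Phi_X)''-4(r\Phi_Y)'+2\Phi_Z,\qquad \Phi_U=-24\lambda U^2-16\mu\mathcal KU . \tag{15}
$$

For $\mu=0$ and $Z=2GM/r^3$, this gives $\sigma=-1296\lambda(GM)^2/r^8$. That agrees with the large-$r$ limit of the cubic term in Eq. (A1) of [13].

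If $\lambda,\mu\ge0$, we integrate (15) over all radii:

$$
\int_0^\infty r^2\sigma\,dr=-\int_0^\infty(24\lambda Z^2+16\mu\mathcal KZ)\,dr .
$$

This is negative in case (a). In case (b), $\rho_0$ decreases to zero by (8), so $Z\ge0$ and the integral is again negative.

It remains to treat $\lambda,\mu\le0$. Suppose that $\sigma\ge0$ everywhere. Integrating (15) from the center once and then twice gives

$$
(r^2\Phi_X)'\ge4r\Phi_Y-2\int_0^r\Phi_Z\,dy, \tag{16}
$$

$$
\Phi_X\ge\frac4{r^2}\int_0^ry\,\Phi_Y\,dy-\langle\Phi_Z\rangle . \tag{17}
$$

*Case (a).* Now $\Phi_U$ is a positive multiple of $U^2$. Since $4rY^2=2(r^2Z^2)'+r^3Z'^2$, inequality (17) implies

$$
X^2\ge2Z^2-\langle Z^2\rangle . \tag{18}
$$

Let $Z_*=\max|Z|>0$, first attained at $r_*$. The inequalities are even in $Z$, so we may assume $Z(r_*)=Z_*$.

Suppose $r_*>0$. Then (18) gives $X(r_*)^2>Z_*^2$. At a maximum of $Z$ we also have $X=Z+2rZ'+r^2Z''/2\le Z_*$, so $X(r_*)<0$. Since $\langle X\rangle(r_*)>0$, the function $X$ has a last zero $r_1$ in $(0,r_*)$.

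On $(r_1,r_*)$ we have $(rY)'=X<0$, and $Y(r_*)=Z_*$. Hence $Y(r_1)>Z_*$. At $r_1$, inequality (16) then gives $0\ge4r_1Z_*^2-2r_1Z_*^2$, which is false.

So $r_*=0$. Take any interval $[0,R]$ on which $X\ge0$, and put

$$
m=\sup_{0<r\le R}\frac{Z_*^2-Z^2}{r^2}.
$$

This is finite because $Z'(0)=0$. By (18), $X^2\ge Z_*^2-2mr^2$, and so $Z_*-X\le2mr^2/Z_*$. Averaging gives $Z_*-Z\le mr^2/(3Z_*)$, and hence $Z_*^2-Z^2\le\frac23mr^2$.

It follows that $m=0$, so $X=Z=Z_*$ on $[0,R]$. Thus $X$ cannot have a first zero, and $Z$ is constant everywhere. This contradicts $Z\to0$.

*Case (b).* Here $Z$ is nonincreasing, $Z_*=Z(0)>0$, and $Z-X=\rho_0+p_0\ge0$. The deficits $\Delta U=Z_*-U$ are therefore nonnegative for $U=X,Y,Z$.

Let $[0,r_1]$, with $r_1\ge0$, be the largest interval on which $\Delta X=0$. For $R>r_1$ put $m=\sup_{0<r\le R}\Delta X/r^2$, which is positive and finite. Then $\Delta Y\le mr^2/3$ and $\Delta Z\le mr^2/6$ on $[0,R]$. Expanding about $X=Y=Z=Z_*$ gives

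$$
\Phi_U(0)-\Phi_U=a\,\Delta U+b\,(\Delta X+4\Delta Y+\Delta Z)+o(1)\,mr^2,
$$

$$
a=48|\lambda|Z_*+384|\mu|Z_*^2>0,\qquad b=128|\mu|Z_*^2\le a/3 .
$$

Here $o(1)\to0$ uniformly on $[0,R]$ as $R\downarrow r_1$.

Constants saturate (17). We subtract the constant and discard the nonnegative linear part of $\Phi_Z(0)-\Phi_Z$, which leaves

$$
(a+b)\,\Delta X\le\Big(\frac a3+\frac{5b}2+o(1)\Big)mr^2 .
$$

Dividing by $r^2$, taking the supremum and letting $R\downarrow r_1$ gives $b\ge4a/9$. This contradicts $b\le a/3$. ∎

In particular, the violation found in [13] for the Hayward profile occurs for all $M$ and $\alpha$, and for every nonzero value of either coupling taken alone.

### B. Two metric functions

The redshift (12) adds $\kappa\Sigma$ to $\sigma$, but it also changes the tangential pressure. The next lemma says what tangential margin absorbs both this change and the EFT terms.

**Lemma 2.** *Let $Z$ be $\Sigma$-bounded with constant $c$, and let $\nu$ be given by (12). Write $\rho_0=\rho_1+\rho_2$ and $p_i=-\rho_i-r\rho_i'/2$. Suppose that, for some $0<\delta\le1$,*

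$$
\rho_2+p_2\ge\delta\,\frac{r^2\Sigma}w,\qquad \rho_2-p_2\ge\frac\delta{w^5}. \tag{19}
$$

*There is a $K\ge1$, depending only on $c$, the $\gamma_i$ and the $\mathcal O_i$, with the following property. If*

$$
K\eta^q\le\kappa\le\delta/K,
$$

*then $T=T_1+T_2$, where $T_1$ has components $(\sigma,\rho,p)=(0,\rho_1,p_1)$ and $T_2$ obeys the DEC everywhere.*

*Proof.* From (8) and (12),

$$
p_\nu=\kappa\Sigma\Big(f\beta+\frac34rf'\Big),\qquad \beta=1+\frac{r\Sigma'}{2\Sigma}+\frac{\kappa r^2\Sigma}4 . \tag{20}
$$

By (11) and (13), $\beta$ is bounded and $|\beta-1|+|f-1|+|rf'|\le Cr^2/w^2$. Therefore

$$
|p_\nu-\kappa\Sigma|\le C\kappa\,\frac{r^2\Sigma}{w^2},\qquad |p_\nu|\le\frac{C\kappa}{w^5},\qquad |f|\Sigma\le\frac C{w^5}.
$$

The tensor $T_2=T-T_1$ has components

$$
\sigma=\kappa\Sigma+\sigma_H,\qquad \rho=\rho_2+\rho_H,\qquad p=p_2+p_\nu+p_H .
$$

Using Lemma 1 and (19), we obtain, with a single constant $C\ge1$,

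$$
\begin{aligned}
\sigma&\ge(\kappa-C\eta^q)\,\Sigma,\\
\rho+p&\ge(\kappa-C\eta^q)\,\Sigma+(\delta-C\kappa-C\eta^q)\,r^2\Sigma/w,\\
\min\{\rho-p,\;2\rho-f\sigma\}&\ge(\delta-C\kappa-C\eta^q)/w^5 .
\end{aligned} \tag{21}
$$

For $K=3C$ all the right-hand sides are positive, so (9) holds. ∎

One fixed profile supplies the margin (19):

$$
B(x)=\frac{5\tau^3+3\tau^5}8,\qquad \tau=\frac x{1+w}. \tag{22}
$$

It is admissible for every $n$. Using $x=2\tau/(1-\tau^2)$, one finds for $Z=B/x^3$ that

$$
\rho_B=\frac{15}{4(1+w)^4},\qquad \rho_B+p_B=2\rho_B\Big(1-\frac1w\Big),\qquad \rho_B-p_B=\frac{2\rho_B}w . \tag{23}
$$

This is the Fan–Wang density [5], proportional to $(1+x)^{-4}$, with $x$ replaced by $w$ to make the center smooth. Since $1+w\le2w$,

$$
\rho_B+p_B\ge\frac{15}{64}\frac{x^2}{w^6}=\frac{15}{64}\frac{r^2\Sigma_1}w,\qquad \rho_B-p_B\ge\frac{15}{32\,w^5}. \tag{24}
$$

**Theorem 2.** *Fix the operators and the coefficients $\gamma_i$ in (1). Let $A$ be an admissible profile for which (5) obeys the NEC, the WEC or the DEC in GR. There are constants $K$ and $\eta_0>0$, independent of $M$, $\alpha$ and $\ell$, such that the following holds whenever*

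$$
\alpha\le2GM,\qquad \eta=\frac{2GM\ell^2}{\alpha^3}\le\eta_0 .
$$

*The metric (4) with*

$$
f=1-\frac{2GM}r\big[(1-s)A+sB\big],\qquad \nu=-\frac{K\eta^q}{6w^3},\qquad s=5K^2\eta^q, \tag{25}
$$

*is regular, has mass $M$, and solves (2) with matter obeying the same energy condition everywhere.*

*Proof.* For $0\le s\le1$, the function $Z=[(1-s)A+sB]/x^3$ is $\Sigma_1$-bounded, with a constant independent of $s$ and $\alpha$. Take $K$ from Lemma 2, and choose $\eta_0$ so that $s\le1/2$.

Let $\rho_A$ be the GR density of the original profile, and put $\rho_1=(1-s)\rho_A$ and $\rho_2=s\rho_B$. By (24), condition (19) holds with $\delta=s/5$. Moreover $\kappa=K\eta^q=\delta/K$, so $T_2$ obeys the DEC.

The tensor $T_1$ obeys the original condition by the second fact of Section II. Hence so does $T_1+T_2$. The mass is $M$ because $A,B\to1$ and $\nu=O(r^{-3})$. ∎

Since $B\ge0$ and $s\le1/2$, the metric (25) has horizons once $2GM/\alpha$ exceeds a constant that depends only on $A$.

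For the model and the Hayward profile of [13], a deformation of size $\eta^2$ therefore restores the full WEC, including the NEC, at all radii. This holds for all signs of $C_1$ and $C_2$.

The order $\eta^2$ is optimal. In the cubic model, fix $A$, $M$ and $\alpha$, and let $\lambda\to0$ with a fixed sign. Theorem 1 gives a radius at which the undeformed $\sigma_H$ is a negative multiple of $|\lambda|$. Any family that obeys the NEC and converges to (5) in $C^4$ near that radius must eventually satisfy

$$
2\nu'/r\ge\text{const}\cdot|\lambda|\propto\eta^2
$$

there, with a positive constant.

### C. An explicit solution obeying the dominant energy condition

Using $B$ alone gives a metric that does not refer to the couplings.

**Corollary.** *For every action (1) there is an $\eta_0>0$ such that the analytic metric (4) with*

$$
f=1-\frac{GM}{4r}\,(5\tau^3+3\tau^5),\qquad \tau=\frac r{\alpha+\sqrt{\alpha^2+r^2}},\qquad \nu=-\frac{\alpha^3}{120\,(\alpha^2+r^2)^{3/2}} \tag{26}
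$$

*is supported by matter obeying the DEC everywhere, whenever $\alpha\le2GM$ and $2GM\ell^2/\alpha^3\le\eta_0$. It has two simple horizons exactly when $2GM/\alpha>243/25$.*

*Proof.* Here $\Sigma=\Sigma_1$ and $\kappa=1/20$. Since $rf'=r^2(Z-\rho_B)$, equation (20) becomes

$$
p_\nu-\kappa\Sigma=\frac{\kappa x^2}{w^5}\Big[\frac{\beta-1}{r^2}+\Big(\frac34-\beta\Big)Z-\frac34\rho_B\Big].
$$

We have

$$
0\le1-\beta\le\frac{5x^2}{2w^2},\qquad 0<Z\le\frac1{(1+w)^3}\le\frac4{27w^2},\qquad \rho_B\le\frac{15}{64w^2}.
$$

The modulus of the bracket is thus at most $(\frac52+\frac13+\frac{45}{256})/w^2<4/w^2$.

By (24), the estimates (21) then hold with $\delta-C\kappa$ replaced by $\frac{15}{64}-4\kappa$ in the second line and by $\frac{15}{32}-5\kappa$ in the third. Both numbers are positive, so (9) holds for small $\eta$.

For the horizons, put $u=\tau^2\in[0,1)$. Then

$$
1-f=\frac{2GM}\alpha\,\frac{u(5+3u)(1-u)}{16}.
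$$

The last fraction is strictly concave and vanishes at $u=0$ and $u=1$. Its maximum is $25/243$, attained at $u=5/9$. ∎

Now fix $\eta\le\eta_0$ and set $\alpha^3=2GM\ell^2/\eta$. We obtain a BH for every mass with

$$
2GM>(243/25)^{3/2}\,\ell/\sqrt\eta .
$$

By Lemma 1, its curvature invariants are bounded independently of $M$. Since $1-B\le15/(4x)$, the fraction of the mass outside the event horizon is $O(\alpha/GM)=O(M^{-2/3})$. Large members of the family are therefore arbitrarily close to Schwarzschild from outside.

### D. A degenerate inner horizon

The solutions of [9] combine the DEC with a triple inner horizon in GR, by using a density with two scales. They have $\nu=0$ and are only $C^2$ at the center. By Theorem 1, no smoothing that keeps $\nu=0$ can make them obey the NEC in the cubic theory. A smooth two-scale density combined with Lemma 2 does work.

**Theorem 3.** *For every action (1) there are constants $\eta_0,m_0>0$ with the following property. For every $r_-\ge\ell/\sqrt{\eta_0}$ and every $M$ with $GM\ge m_0r_-$, there is a smooth regular BH of mass $M$ whose matter obeys the DEC everywhere. Its function $f$ has a triple zero at $r_-$, a simple zero at the event horizon, and no other zeros. Each curvature invariant of dimension $d$ is $O(r_-^{-d})$, uniformly in $M$.*

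*Proof.* Take $h=r_-^{-2}$, so that $r_-=1$ in our units. We start from the core

$$
f_c=\frac{(1-r^2)^3}{z^2},\qquad \rho_c=\frac1{25}\Big(3+\frac{108}z+\frac{864}{z^3}\Big),\qquad z=1+5r^2, \tag{27}
$$

where $\rho_c$ is the density (7) of $f_c$.

Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ for $r\le2$ and $\zeta=r$ for $r\ge3$. Define

$$
\rho_0=\rho_c(r)\,\chi\Big(\frac{\zeta(r)}\alpha\Big),\qquad \chi(x)=\frac{16}{(1+\sqrt{1+x^2})^4},\qquad Z=\frac1{r^3}\int_0^ry^2\rho_0\,dy . \tag{28}
$$

Then $f=f_c$ on $r\le2$. The triple zero is therefore exact, and the inner surface gravity $e^\nu f'/2$ vanishes.

The Appendix proves the following for all large $\alpha$:

- $Z$ is $\Sigma_2$-bounded, with $c$ independent of $\alpha$.
- The mass is continuous in $\alpha$, and $2GM=\frac{64}{125}\alpha^3+O(\alpha)$. Hence every large mass occurs.
- Condition (19) holds for $\rho_2=\rho_0$, with $\delta$ independent of $\alpha$.
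- The function $f$ has exactly one further zero, and it is simple.

Now apply Lemma 2 with $\rho_1=0$, $\kappa=\delta/K$ and $\eta_0^q=\delta/K^2$. The curvature bounds follow from Lemma 1, in which $n$ can here be taken arbitrarily large. ∎

## V. Conclusions

Higher-curvature corrections below the cut-off do not force a regular BH to contain NEC-violating matter. The violation reported in [13] is tied to the ansatz $g_{tt}g_{rr}=-1$, for which it is unavoidable in the cubic theory. With a second metric function, the null, weak and dominant energy conditions carry over from GR to any finite truncation of the EFT. This holds for any signs of the couplings, and for arbitrarily large masses at fixed core curvature.

These results have limits. The threshold $\eta_0$ depends on the action and the profile, and we have not computed its value. As in [13], the matter is specified by its stress tensor and is not derived from a Lagrangian. Theorem 1 does not cover cubic and quartic couplings of opposite sign, although Theorem 2 does. Finally, Theorem 3 realizes the geometric criterion of [8] against mass inflation, but it does not prove stability. Semiclassical effects can destabilize even a degenerate inner horizon [18].

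Natural next steps are a microscopic model for the source of (26), the study of its perturbations, and the extension of Theorem 2 to rotating BHs.

## Appendix: Estimates for the degenerate inner horizon

**Boundedness and mass.** Write $\rho_0=\frac3{25}\chi(x)+\tilde\rho$. By (23), the first term contributes $\frac{64}{125}B/x^3$ to $Z$, and this is $\Sigma_1$-bounded. The remainder is even near $r=0$ and satisfies

$$
|\tilde\rho^{(j)}|\le C(1+r)^{-2-j}w^{-4},\qquad \int_0^ry^2|\tilde\rho|\,dy\le C\min(r,\alpha)\le\frac{Cr}w .
$$

Let $\tilde Z$ be its contribution to $Z$. For $r\ge1$, these bounds and the identity $r\tilde Z'=\tilde\rho-3\tilde Z$ give $|\tilde Z^{(j)}|\le Cr^{-2-j}/w$ by induction. For $r\le1$, the function $\tilde Z=\int_0^1t^2\tilde\rho(tr)\,dt$ is even and has bounded derivatives.

This proves (13) for $\Sigma_2$. It also gives

$$
2GM=\int_0^\infty r^2\rho_0\,dr=\frac{64}{125}\alpha^3+O(\alpha),
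$$

which is continuous in $\alpha$.

**Margins.** From (27),

$$
\rho_c+p_c=\frac{r^2}5\Big(\frac{108}{z^2}+\frac{2592}{z^4}\Big)\ge\frac{108}{125}\frac{r^2}{(1+r^2)^2},
$$

$$
\rho_c-p_c=\frac6{25}+\frac{108\,(z^3+z^2-8z+24)}{25z^4}>\frac6{25}.
$$

On $[0,2]$ we have $\rho_0=\rho_c$. On $[2,3]$ the two differ by $O(\alpha^{-2})$ in $C^1$. Hence (19) holds on $[0,3]$ for large $\alpha$.

For $r\ge3$ we use $\chi\ge w^{-4}$, $\rho_c\ge3/25$, $w-1\le x^2/2$ and $\rho_c+p_c\le C/r^2$. They give

$$
\rho_0+p_0=\chi\Big[\rho_c+p_c+2\rho_c\Big(1-\frac1w\Big)\Big]\ge\frac{108}{125}\frac{r^2}{(1+r^2)^2w^4}+\frac3{25}\frac{x^2}{w^6},
$$

$$
\rho_0-p_0=\frac\chi w\big[\rho_c-p_c-(w-1)(\rho_c+p_c)\big]\ge\frac1{w^5}\Big(\frac6{25}-\frac C{\alpha^2}\Big).
$$

For $x\le1$ we have $w^2\le2$, and for $x\ge1$ we have $\Sigma_2\le5\Sigma_1$. In both ranges (19) follows, with $\delta$ independent of $\alpha$.

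**Horizons.** We use $(rf)'=1-r^2\rho_0$ and $f(2)<0$. For $r\ge2$, equation (27) gives

$$
r^2\rho_c\ge\max\Big\{\frac{13}{10},\ \frac{3r^2}{25}\Big\}.
$$

The factor $\chi$ in (28) is $1-O(\alpha^{-2})$ on $[2,5]$ and exceeds $2/5$ on $[5,\alpha]$. So $r^2\rho_0>1$ on $[2,\alpha]$, and $f<0$ on $(1,\alpha]$.

For $r\ge\alpha$ we have $r(1-f)\ge\int_0^\alpha y^2\rho_0\,dy\ge c_1\alpha^3$, with a fixed $c_1>0$. Hence $f$ remains negative for $r<c_1\alpha^3$.

For $r\ge c_1\alpha^3$ and large $\alpha$, we have $r^2\rho_0\le C\alpha^4/r^2<1$. There $(rf)'>0$, and $rf\to\infty$. So $f$ has exactly one further zero, and it is simple.
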